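\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Hyperboloidal extinction profile]{Hyperboloidal extinction profile of the logarithmic diffusion equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ be the maximal solution of $u_t=\Delta\log u$ in $\R^N\times(0,T)$, $N\ge4$, with an initial value that behaves like $a_0(x/|x|)/(k+|x|^2)$. For constant $a_0$ it is known that $u$ vanishes like a Barenblatt solution. We prove that this behaviour is exceptional and we find the profile that replaces it. For every $a_0$ near a constant, outside a set of codimension $N$, the solution collapses onto a half-line. After an anisotropic rescaling it converges to a multiple of $z^{-2}\chi_H$, where $z$ is the coordinate along the half-line and $H$ is the region bounded by one sheet of a hyperboloid. The maximum of $u$ is of order $(T-t)^{2/(N-1)}$, with a logarithmic correction if $N=4$, while on compact sets $-\log u$ is of order $(T-t)^{-(N-3)/(N-1)}$. The same holds for a set of functions $a_0$ which is open in the uniform norm, is dense in $L^1$, and contains every non-constant monotone function of the polar angle.
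\end{abstract}

\maketitle

\section{Introduction}

The equation
\begin{equation}\label{fde}
u_t=\mathrm{div}\,(u^{m-1}\nabla u)\quad\mbox{ in }\R^N\times(0,T)
\end{equation}
is the basic model of nonlinear diffusion. It is the porous medium equation for $m>1$ and the conformally flat Yamabe flow for $m=(N-2)/(N+2)$. For $m=0$ it appears in kinetic theory and in the theory of thin films, and if in addition $N=2$ it is the Ricci flow on the plane. The general theory is presented in the books of P.~Daskalopoulos and C.E.~Kenig \cite{DK} and of J.L.~Vazquez \cite{V}.

For $m<(N-2)/N$ solutions of \eqref{fde} may vanish at a finite time $T$, and a central problem is to find their shape just before they do so. For $0<m<(N-2)/N$, P.~Daskalopoulos and N.~Sesum \cite{DS1} obtained convergence to a Barenblatt profile for suitable data lying between two Barenblatt solutions. For the problem
\begin{equation}\label{log}
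\begin{cases}
u_t=\Delta\log u&\mbox{ in }\R^N\times(0,T),\\
u(x,0)=u_0(x)&\mbox{ in }\R^N,
\end{cases}
\end{equation}
the planar case was treated by S.Y.~Hsu \cite{Hs} and by P.~Daskalopoulos, M.A.~del Pino and N.~Sesum \cite{DP2}, \cite{DS2}. Existence for $N\ge3$ was studied in \cite{DP1} and by K.M.~Hui \cite{Hu}, who showed that the condition $u_0\le C/|x|^2$ leads to extinction in finite time. The explicit examples in this class are the Barenblatt solutions
\[
B_k(x,t)=\frac{2(N-2)(T-t)_+^{\frac N{N-2}}}{k+(T-t)_+^{\frac2{N-2}}|x|^2},\qquad k>0.
\]

K.M.~Hui and S.~Kim \cite{HK} asked for the extinction behaviour of \eqref{log} when $N\ge3$. For $N=3$ and $N\ge5$ they proved that the rescaled solution converges to the profile of $B_{k_0}$ if $u_0$ lies between two Barenblatt solutions and $u_0-B_{k_0}(\cdot,0)\in L^1(\R^N)$. Entropy methods give the same conclusion with rates. See A.~Blanchet, M.~Bonforte, J.~Dolbeault, G.~Grillo and J.L.~Vazquez \cite{BBDGV}, \cite{BDGV}, and \cite{BGV} for $N=4$. More slowly decaying perturbations of the Barenblatt solutions of \eqref{fde} are considered in \cite{FVWY}.

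In these convergence results the leading term of $u_0$ at infinity is the same in all directions. The condition $u_0\le C/|x|^2$ has no such symmetry, and an arbitrarily small relative perturbation of $B_k(\cdot,0)$ destroys it. In this paper we will keep the hypotheses of \cite{HK} but let the leading coefficient depend on the direction. We write $x=r\theta$ with $r=|x|$ and $\theta\in S=S^{N-1}$. Let $\cP$ be the set of smooth positive functions on $S$, with the uniform norm. We will assume that
\begin{equation}\label{data}
\frac{a_0(\theta)}{k_1+r^2}\le u_0(x)\le\frac{a_0(\theta)}{k_2+r^2}
\qquad\mbox{and}\qquad u_0-\frac{a_0(\theta)}{k_0+r^2}\in L^1(\R^N)
\end{equation}
for some constants $k_1>k_2>0$, $k_0>0$, and some $a_0\in\cP$, which we call the tail of $u_0$.

The function $a(\theta,t)/r^2$ solves the logarithmic diffusion equation for $x\ne0$ if
\begin{equation}\label{sph}
a_t=\Delta_S\log a-\lambda,\qquad a(\cdot,0)=a_0,\qquad\mbox{where }\lambda=2(N-2).
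\end{equation}
The analogous reduction for $m>0$ appears in \cite{FMTY}. The solution of \eqref{sph} exists until its integral vanishes, at the time
\[
T=\frac1{\lambda|S|}\int_Sa_0\,d\theta .
\]
The Barenblatt solutions correspond to $a=\lambda(T-t)$. We denote by $\cB$ the set of all $a_0\in\cP$ for which the tail becomes that of a Barenblatt solution, in the sense that $a/(T-t)\to\lambda$ uniformly as $t\to T$.

For $N=3$, \eqref{sph} is the Ricci flow on $S^2$. For $N\ge4$ the first non-zero eigenvalue $N-1$ of $-\Delta_S$ is smaller than $\lambda$, so the solution $\lambda(T-t)$ is linearly unstable. We will determine where this instability leads. In section 3 we define a set $\cG\subset\cP$, disjoint from $\cB$, of tails that concentrate at one point in a non-degenerate way. Our first theorem gives the extinction profile for these tails, and the second shows that they are the typical ones near the Barenblatt solutions.

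\begin{thm}\label{thm1}
Let $N\ge4$, let $a_0\in\cG$, and let $u_0$ satisfy \eqref{data}. Then the maximal solution $u$ of \eqref{log} exists in $\R^N\times(0,T)$. There exist a rotation of the coordinates, constants $a_*,R_0,\kappa>0$, and a positive definite quadratic form $q$ on $\R^{N-1}$, depending only on $N$, $a_0$ and $k_0$, such that with
\[
\e=(T-t)^{\frac1{N-1}},\qquad
R=\begin{cases}R_0\,\e^{-1}&\mbox{ if }N\ge5,\\ R_0\,\e^{-1}|\log\e|^{1/2}&\mbox{ if }N=4,\end{cases}
\]
the following hold as $t\to T$.
\begin{enumerate}[\rm(i)]
\item The rescaled function $\wt u(y,z,t)=R^2u(R\e y,Rz,t)$, $(y,z)\in\R^{N-1}\times\R$, satisfies
\[
\wt u(y,z,t)\to\frac{a_*}{z^2}\,\chi_{\{z>\sqrt{1+q(y)}\}}\quad\mbox{ in }L^p_{loc}(\R^N)\quad\forall\,1\le p<\infty.
\]
\item $R^2\|u(\cdot,t)\|_{L^\infty(\R^N)}\to a_*$.
\item $(T-t)^{\frac{N-3}{N-1}}\log u(x,t)\to-\kappa$ uniformly on compact subsets of $\R^N$.
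\end{enumerate}
\end{thm}

\begin{thm}\label{thm2}
Let $N\ge4$. The set $\cG$ is open in $\cP$ and has the following properties.
\begin{enumerate}[\rm(i)]
\item There exists $\delta_0>0$ such that every $a_0\in\cP$ with $\|a_0/T-\lambda\|_{L^\infty}<\delta_0$ belongs to $\cG$ or to $\cB$. Two different such tails in $\cB$ never differ by a linear function $\xi\cdot\theta$, $\xi\in\R^N$.
\item The set $\cB\cup\cG$ is open and $\cG$ is dense in it. In particular $\cB$ is nowhere dense in $\cP$.
\item $\cG$ contains every non-constant $a_0\in\cP$ which is a monotone function of the distance to a point of $S$.
\item $\cG$ is dense in $\cP$ for the norm of $L^1(S)$.
\end{enumerate}
\end{thm}

By (i), near a constant each $N$-parameter family $a_0+\xi\cdot\theta$ contains at most one tail to which Theorem~\ref{thm1} does not apply. This is what we mean by codimension $N$. By (iii), Theorem~\ref{thm1} applies to
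\[
u_0(x)=\Big(1+\eta\,\frac{x_N}{|x|}\Big)B_k(x,0)\qquad\forall\,0<|\eta|<1.
\]
However small $\eta$ is, the maximum of this solution is much larger than the Barenblatt value $(T-t)^{N/(N-2)}$ and moves off to infinity, while at every fixed point the solution vanishes faster than any power of $T-t$. The limit profile is discontinuous although $u$ is smooth and positive. We do not know whether $\cG$ is dense in all of $\cP$ for the uniform norm, and we will not study $u$ for non-constant tails in $\cB$.

As in \cite{DS1} and \cite{HK} we will work with the time integral of $\log u$, which is a potential of $u$. The mechanism is the following. A spot of height one on $S$ that carries the whole mass of $a$ has radius of order $\e$. Diffusion needs a time $\e^2$ to cross it, and for $N\ge4$ this is much longer than the remaining time $\e^{N-1}$. So the height of the spot freezes, mass is lost only at its edge, and the potential solves an obstacle problem in the limit. The same obstacle problem produces the elliptic and ellipsoidal bubbles of Hele-Shaw and porous media flows \cite{DF}, \cite{EE}, \cite{MKR}. Our main tasks are to prove that freezing is stable, that the unstable directions of the Barenblatt tail lead to it, and that it determines $u$ in the whole space.

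The paper is arranged as follows. Section 2 contains the construction of the solutions and of their potentials. In section 3 we define $\cG$ and describe the concentration of $a$. Theorem~\ref{thm1} is proved in section 4 and Theorem~\ref{thm2} in section 5.

We end the introduction with some conventions. A solution of \eqref{log} is a positive classical solution that attains $u_0$ in $L^1_{loc}(\R^N)$, and it is maximal if it lies above all other solutions. From now on $N\ge4$ and
\[
n=N-1\ge3,\qquad\lambda=2(n-1),\qquad\tau=T-t,\qquad\e=\tau^{1/n}.
\]
Similarly $\tau_0=T-t_0$, $\tau'=T-t'$, and so on. We let $d(\cdot,\cdot)$ be the distance on $S$, $D_\rho(\theta)$ the geodesic ball of radius $\rho$ about $\theta$, $\overline f$ the mean of $f$ over $S$, and $\Gamma_k$ the positive fundamental solution of $-\Delta$ in $\R^k$. The letters $c$, $C$ stand for positive constants that may change from line to line. The Green function $G$ of $-\Delta_S$ with mean zero satisfies
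\begin{equation}\label{green}
-C\le G\le Cd^{2-n}\qquad\mbox{and}\qquad G/\Gamma_n(d)\to1\quad\mbox{ as }d\to0.
\end{equation}

\section{Preliminary Estimates}

In this section we will construct $a$, $u$ and their potentials for an arbitrary $a_0\in\cP$. We will use two elementary facts. First, suppose $v(t)>0$ satisfies the Aronson--B\'enilan inequality $v_t\le v/t$, and $P_t=\log v$. Then $v\ge(t_1/t_2)v(t_2)$ on $[t_1,t_2]$, so that
\begin{equation}\label{AB}
v(t_2)\le\frac{t_2}{t_1}\exp\Big(\frac{P(t_2)-P(t_1)}{t_2-t_1}\Big)\qquad\forall\,0<t_1<t_2.
\end{equation}
Second, the potentials will solve equations of the form $P_t=\log(A+B\Delta P)$ with given functions $A$ and $B>0$. The right hand side is increasing in $\Delta P$, so classical sub- and supersolutions can be compared on compact domains.

\begin{lem}\label{lem-a}
Problem \eqref{sph} has a unique smooth positive solution in $S\times[0,T)$. It satisfies $\overline a=\lambda\tau$ and $a_t\le a/t$, and $\max_Sa(\cdot,t)$ is non-increasing. For fixed $t\in(0,T)$ and any $k$ the map $a_0\mapsto a(\cdot,t)\in C^k(S)$ is continuous at $a_0$. Moreover there is a smooth function $\phi$ such that
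\begin{equation}\label{phi}
\phi_t=\log a,\qquad a=\lambda\tau+\Delta_S\phi,\qquad|\phi-\overline\phi|\le C\e^2,
\end{equation}
and $\phi(\cdot,t)\to0$ uniformly as $t\to T$.
\end{lem}

\begin{proof}
A solution exists for a short time, and integration gives $\overline a=\lambda\tau$. The function $p=a_t/a$ solves $p_t=a^{-1}\Delta_Sp-p^2$. Hence by the maximum principle $p\le1/t$ and $\max a$ is non-increasing. Choose $\phi_0$ with $\Delta_S\phi_0=a_0-\lambda T$ and let $\phi=\phi_0+\int_0^t\log a$. Then the two identities in \eqref{phi} hold and $\phi\le C$.

As in the K\"ahler--Ricci flow \cite{TZ}, the function $Y=\tau\log a+\phi+t$ solves $Y_t=a^{-1}\Delta_SY$. Thus $\log a\ge-C/\tau$, and by parabolic regularity \cite{LSU} the solution exists up to time $T$. Continuous dependence follows from comparison with the solutions $Ka(\cdot,t/K)$ for $K$ close to $1$, and from interior estimates.

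Since $\phi-\overline\phi=-\int_SGa$, by \eqref{green} we have
\[
|\phi-\overline\phi|\le C\e^2\max a+C\e^{2-n}\tau\le C\e^2.
\]
Finally $\phi-t\log\max a_0$ is non-increasing in $t$, and by comparison $\phi\ge\min\phi_0+\int_0^t\log(\lambda\tau)\,dt\ge-C$. So $\phi$ converges uniformly to a constant, which we subtract.
\end{proof}

By \eqref{data}, $0<a_0r^{-2}-u_0\le Cr^{-2}(1+r^2)^{-1}$. We let
\[
g=\Gamma_N*(a_0r^{-2}-u_0)>0,\qquad U_0=2T\log r+\phi(\theta,0)+g.
\]
Then $\Delta U_0=u_0$ in the sense of distributions in $\R^N$. Hence $U_0\in C^1(\R^N)$ and $g=O(|\log r|)$ as $r\to0$.

\begin{lem}\label{lem-u}
Let $u_0$ satisfy \eqref{data}. Then \eqref{log} has a maximal solution $u$ in $\R^N\times(0,T)$. It is bounded and satisfies $u_t\le u/t$. The functions
\[
U=U_0+\int_0^t\log u,\qquad W=U-2\tau\log r-\phi
\]
satisfy $\Delta U=u$ in $\R^N\times(0,T)$ and
\begin{equation}\label{W}
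W_t=\log\Big(1+\frac{r^2\Delta W}{a}\Big),\qquad W>0,\qquad W(\cdot,0)=g\qquad\mbox{for }x\ne0.
\end{equation}
\end{lem}

\begin{proof}
Let $u_j\ge1/j$ be the bounded solution with initial value $u_0+1/j$. By the standard theory (\cite{DK}, \cite{V}) it is smooth for $t>0$, decreases with $j$, and satisfies $u_{j,t}\le u_j/t$. Let
\[
U_j=U_0+\frac{r^2}{2Nj}+\int_0^t\log u_j,\qquad W_j=U_j-2\tau\log r-\phi.
\]
Then $\Delta U_j=u_j$. By \eqref{phi} the function $2\tau\log r+\phi$ has Laplacian $a/r^2$ and time derivative $\log(a/r^2)$. So $W_j$ solves the equation in \eqref{W}. It is positive at $t=0$ and tends to $+\infty$ as $r\to0$ and as $r\to\infty$, locally uniformly in $t\in[0,T)$. Hence $W_j\ge0$.

Since $\Delta U_j\le C$, it follows that $U_j$ is bounded below, uniformly in $j$ and $t$, on every ball. By \eqref{AB}, applied between $t$ and a later time, or directly from
\[
U_j(x,t_2)-U_j(x,t)\le(t_2-t)\log\big(t_2u_j(x,t)/t\big)\qquad\forall\,0<t<t_2<T,
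\]
we get $u_j(x,t)\ge ct$ for $(x,t)$ in compact subsets of $\R^N\times[0,T)$. Thus $u=\lim u_j$ is a smooth positive solution, $U_j\to U$, $\Delta U=u$ and $W\ge0$. As $t\to0$, $U\to U_0$ locally uniformly. So $u\to u_0$ in the sense of distributions, and also in $L^1_{loc}$ because $u\le u_j$ for all $j$. The strong maximum principle gives $W>0$.

To prove maximality we argue as in \cite{HP}. Let $v$ be any solution, let $\eta$ be a standard cut-off function for the ball $\{r\le\rho\}$, and let $J(t)=\int(v-u_j)_+\eta^{2N}dx$. Since $(\log v-\log u_j)_+\le C_j(v-u_j)_+^{1-1/N}$, the Kato and H\"older inequalities give $J'\le C_j\rho^{-1}J^{1-1/N}$. As $J(0+)=0$, we get $J\le(C_jt/\rho)^N$. Letting $\rho\to\infty$ and then $j\to\infty$ gives $v\le u$.
\end{proof}

We next show that for large $r$ the function $W$ is governed by the linearization of \eqref{W}. Let
\[
\gamma(r)=r^{-2}\quad\mbox{ if }N\ge5,\qquad\gamma(r)=\frac{\log(1+r^2)}{2r^2}\quad\mbox{ if }N=4.
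\]
Then $\gamma$ is decreasing, $r^2\gamma$ is non-decreasing, and $\Delta\gamma\le0$ for $r>0$.

\begin{lem}\label{lem-far}
There is a bounded smooth positive solution $h$ of
\begin{equation}\label{h}
ah_t=\Delta_Sh-2(N-4)h\quad\mbox{ in }S\times[0,T),
\end{equation}
depending only on $a_0$ and $k_0$, such that as $r\to\infty$
\begin{enumerate}[\rm(i)]
\item $W(r\theta,t)\le(h(\theta,t)+o(1))\gamma(r)$ uniformly in $(\theta,t)\in S\times[0,T)$,
\item $W(r\theta,t)/\gamma(r)\to h(\theta,t)$ uniformly in $\theta$ for each fixed $t<T$.
\end{enumerate}
\end{lem}

\begin{proof}
We first show that $g(r\theta)/\gamma(r)$ converges uniformly to some $h_0\in\cP$. Let $f=a_0r^{-2}-u_0$. If $N\ge5$, then by \eqref{data} the functions $\rho^4f(\rho x)$ are bounded by $Cr^{-4}$ and converge in $L^1_{loc}$ to $k_0a_0r^{-4}$ as $\rho\to\infty$. So the claim holds with $h_0r^{-2}=\Gamma_N*(k_0a_0r^{-4})$. If $N=4$, then
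\[
g(x)=\Gamma_4(x)\int_{|x'|\le r/2}f\,dx'+O(r^{-2})=\frac{k_0\overline{a_0}\log r}{2r^2}+O(r^{-2}),
\]
and $h_0$ is a constant. Let $h$ solve \eqref{h} with $h(\cdot,0)=h_0$. Then $0<h\le\max h_0$, and $h$ is constant if $N=4$. With $\mathcal L=\partial_t-a^{-1}r^2\Delta$ we have $\mathcal L(hr^{-2})=0$ and $\mathcal L(h\gamma)\ge0$.

Fix $\delta>0$ and $t_1<T$, and let $K=N/\min_{S\times[0,t_1]}a$. By \eqref{W}, $\mathcal LW\le0$. Choose $C_\delta$, independent of $t_1$, with $g\le(1+\delta)h_0\gamma+C_\delta r^{2-N}$. Since $W\le C(1+|\log r|)$ for $t\le t_1$ and $\mathcal L(e^{Kt}r)\ge0$, the maximum principle gives
\[
W\le(1+\delta)h\gamma+C_\delta r^{2-N}+\delta'e^{Kt}r\qquad\forall\,\delta'>0,\ t\le t_1.
\]
Letting $\delta'\to0$ and $t_1\to T$ we get (i).

The function $\Phi=hr^{-2}-\delta e^{Kt}(1+r^{-3})$ satisfies $\mathcal L\Phi\le-\delta K$ for $t\le t_1$. It is negative for $r=A^{-1}$ and $r=A$ if $A$ is large. Since $\log(1+\xi)\ge\xi-\xi^2$ for small $|\xi|$, for all large $\rho$ the function $\gamma(\rho)\Phi(x/\rho,t)$ is a subsolution of \eqref{W} in $\{\rho/A\le r\le A\rho\}\times[0,t_1]$, and it lies below $g$ at $t=0$. Hence $W(\rho\theta,t_1)\ge\gamma(\rho)(h(\theta,t_1)-2\delta e^{KT})$ for large $\rho$. As $\delta$ is arbitrary, (ii) follows.
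\end{proof}

\section{Concentration on the sphere}

In this section we will define $\cG$, prove that it is open, and find the profile of $a$ for $a_0\in\cG$. For a ball $D\subset S$ and $\rho>0$ we write
\[
\|f\|_{\rho,D}=\rho\sup_D|\nabla f|+\rho^2\sup_D|\nabla^2f|+\rho^{5/2}[\nabla^2f]_{C^{1/2}(D)}.
\]
Let $0<\mu\le1\le L$. We say that $a$ has a \emph{$(\mu,L)$-well} with centre $\theta_0$ at the time $t_0\in[0,T)$ if there is a radius $\rho$ with $L^{-1}\le\rho\,\tau_0^{-2/5}\le L$ such that, at the time $t_0$,
\begin{enumerate}[(W1)]
\item $a\le L$ on $S$ and $\|a\|_{\rho,D_\rho(\theta_0)}\le L$,
\item $\nabla\phi(\theta_0)=0$ and $\nabla^2\phi\ge\mu I$ in $D_\rho(\theta_0)$,
\item $\phi\ge\phi(\theta_0)+\mu\rho^2/2$ in $S\setminus D_\rho(\theta_0)$.
\end{enumerate}
We let $\cG$ be the set of all $a_0\in\cP$ for which there exist $\mu$ and $L$ such that $a$ has $(\mu,L)$-wells at times arbitrarily close to $T$.

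The exponent $2/5$ is chosen between $1/n$ and $1/2$. Thus a well contains a negligible part of the mass, but it is much wider than the diffusion length $\sqrt{\tau_0}$. The next lemma shows that a well reproduces itself.

\begin{lem}\label{lem-step}
Let $0<\mu_0\le1\le L$. There exist positive constants $\overline\tau$, $c$, $C$, depending only on $n$, $\mu_0$, $L$, with the following property. Suppose $a$ has a $(\mu,L)$-well with centre $\theta_0$ and radius $\rho$ at the time $t_0$, where $\mu\ge\mu_0$ and $\tau_0\le\overline\tau$. Let $\tau_1=\tau_0^{21/20}$ and $\mu_1=\mu-C\tau_0^{1/5}$. Then there is a ball $D$ about $\theta_0$, of radius between $c\rho$ and $\rho$, such that for $t_0\le t\le t_1$
\begin{gather}
a\ge\mu_0,\qquad\|\log a\|_{\rho,D}\le C,\qquad\nabla^2\phi\ge\mu_1I\qquad\mbox{ in }D,\label{in}\\
\phi\ge\phi(\theta_0,t_0)+c\tau_0^{4/5}\qquad\mbox{ in }S\setminus D.\label{out}
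\end{gather}
Moreover $a$ has a $(\mu_1,L)$-well at the time $t_1$, whose centre $\theta_1$ satisfies $d(\theta_0,\theta_1)\le C\tau_0^{3/5}$.
\end{lem}

\begin{proof}
Throughout the proof $\tau_0$ is small. We write $\phi^0=\phi(\cdot,t_0)$, $a^0=a(\cdot,t_0)$, $\sigma=t-t_0$ and $\tau_2=\tau_0^{11/10}$. By (W1), (W2) and \eqref{phi}, $a^0\ge n\mu$ and $\nabla^2\phi^0\le LI$ in $D_\rho(\theta_0)$.

\smallskip
\noindent\textbf{Step 1}: \emph{A global lower barrier.}
Let $\eta$ be smooth and non-increasing with $\eta=1$ on $[0,1]$ and $\eta=0$ on $[2,\infty)$. For small $\varrho>0$ define $F$ on $[0,\pi]$ by $F(0)=0$ and
\[
F'(\alpha)=\frac{\mu}{\sin^{n-1}\alpha}\int_0^\alpha\big(\eta(\xi/\varrho)-\eta_0\big)\sin^{n-1}\xi\,d\xi,
\]
where the constant $\eta_0\le C\varrho^n$ makes the integral vanish at $\alpha=\pi$. Regarded as a function of the polar angle $\alpha$, $F$ is smooth on $S$ and $-C\varrho^n\le\Delta_SF\le\mu$. From the formula,
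\[
0\le F'\le C_n\mu\min(\alpha,\varrho^n\alpha^{1-n}),\qquad F'\le\mu\alpha\ \mbox{ for }\alpha\le\frac\pi2,\qquad F'\ge\frac{\mu\alpha}{2n}\ \mbox{ for }\alpha\le\varrho.
\]
The eigenvalues of $\nabla^2F$ are $F'\cot\alpha$ and $\Delta_SF-(n-1)F'\cot\alpha$. Hence $\nabla^2F\le\mu I$ for $\alpha\le\pi/2$. Since $n\ge3$, $0\le F\le C_n'\mu\varrho^2$. We fix $\varrho=c_n\rho\le\rho$ so that $F\le\mu\rho^2/4$. We then fix $\beta=\beta(n,\mu_0,L)\le c_n/4$ such that
\[
|\nabla\phi^0|\le\frac{\mu\varrho}{2n}\quad\mbox{ and }\quad\phi^0\le\phi^0(\theta_0)+\frac{\mu\rho^2}4\quad\mbox{ in }D_{4\beta\rho}(\theta_0).
\]

Let $\theta\in D_{4\beta\rho}(\theta_0)$. We can choose $\theta'$ with $d(\theta,\theta')\le\varrho$ and a constant so that $\Psi=F(d(\cdot,\theta'))+\mathrm{const}$ has the same value and gradient as $\phi^0$ at $\theta$. Then $\Psi\le\phi^0$ in $D_\rho(\theta_0)$ because $\phi^0-\Psi$ is convex there, and $\Psi\le\phi^0$ elsewhere by (W3). Since $\Delta_S\Psi\ge-C\tau_0^{6/5}\ge-\tau_2$, the function $\Psi+\sigma\log\tau_2$ is a subsolution of
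\begin{equation}\label{pot}
\phi_t=\log(\lambda\tau+\Delta_S\phi)
\end{equation}
for $t_0\le t\le t_2$. Hence $\phi\ge\Psi-2\tau_0|\log\tau_0|$ for these times. We evaluate this at $\theta$ and use $\phi_t\le\log L$. We also apply it with $\theta=\theta'=\theta_0$. This gives, for $t_0\le t\le t_2$,
\begin{gather}
|\phi-\phi^0|\le2\tau_0|\log\tau_0|\quad\mbox{ in }D_{4\beta\rho}(\theta_0),\label{crude}\\
\phi\ge\phi^0(\theta_0)+F(d(\cdot,\theta_0))-2\tau_0|\log\tau_0|\quad\mbox{ in }S.\notag
\end{gather}
Since $F(\beta\rho)\ge c\tau_0^{4/5}$, \eqref{out} holds with $D=D_{\beta\rho}(\theta_0)$.

\smallskip
\noindent\textbf{Step 2}: \emph{A lower bound for $a$.}
Let $\delta=\tau_0^{1/6}$ and $\theta\in D_{2\beta\rho}(\theta_0)$. In $D_{2\beta\rho}(\theta)\times[t_0,t_2]$ consider
\[
\phi^\pm=\phi^0+\sigma\log a^0\pm\delta\big(d(\cdot,\theta)^2+K\sigma\big).
\]
By (W1), $\sigma|\Delta_S\log a^0|\le C\tau_0^{1/5}$. Hence $|\lambda\tau+\Delta_S\phi^\pm-a^0|\le C\delta$. So for a large constant $K$, $\phi^+$ is a supersolution and $\phi^-$ is a subsolution of \eqref{pot}. On the lateral boundary $\delta d^2\ge c\tau_0^{29/30}$, and so $\phi^-\le\phi\le\phi^+$ there by \eqref{crude}. By comparison the function
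\[
f(\sigma)=\phi(\theta,t_0+\sigma)-\phi^0(\theta)-\sigma\log a^0(\theta)
\]
satisfies $|f|\le K\delta\sigma$ for $\sigma\le t_2-t_0$. Lemma~\ref{lem-a} with initial time $t_0$ gives $f''\le1/\sigma$. Let $0<\sigma\le t_1-t_0$ and $l=\sqrt\delta\,\sigma$. Then $l\le\tau_0^{13/12}\le t_2-t_1$, and
\[
\log\frac{a(\theta,t)}{a^0(\theta)}=f'(\sigma)\ge\frac{f(\sigma+l)-f(\sigma)}l-\frac l{2\sigma}\ge-(3K+1)\sqrt\delta .
\]
Thus $\mu_0\le a\le L$ in $D_{2\beta\rho}(\theta_0)\times[t_0,t_1]$.

\smallskip
\noindent\textbf{Step 3}: \emph{The new well.}
We divide distances by $\rho$ and times by $\rho^2$. By Step 2, \eqref{sph} becomes a uniformly parabolic equation on a ball of radius $2\beta$ and a time interval of length less than one. By (W1) its initial value is bounded in $C^{2,1/2}$. The local H\"older and Schauder estimates up to the initial time (\cite{LSU}, Chapters III and IV) give $\|a\|_{\rho,D}+\|\log a\|_{\rho,D}\le C$ for $t_0\le t\le t_1$. Since $\phi_t=\log a$,
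\[
|\nabla\phi-\nabla\phi^0|\le C\tau_0^{3/5},\qquad|\nabla^2\phi-\nabla^2\phi^0|\le C\tau_0^{1/5}\qquad\mbox{ in }D\times[t_0,t_1].
\]
This proves \eqref{in}. It also shows that $\phi(\cdot,t_1)$ attains its minimum over $D$ at a point $\theta_1$ with $d(\theta_0,\theta_1)\le C\tau_0^{3/5}$.

Let $\rho_1=\tau_1^{2/5}$. Since $\rho_1/\rho\le L\tau_0^{1/50}$ is small, $D_{\rho_1}(\theta_1)\subset D$, and (W1) and (W2) hold at the time $t_1$ with $\mu_1$ and the same $L$. Inside $D$, (W3) follows from convexity. Outside $D$ it follows from \eqref{out} and $\phi(\theta_1,t_1)\le\phi^0(\theta_0)+\tau_0\log L$.
\end{proof}

\begin{cor}\label{cor-open}
For any $\mu$ and $L$ there exists $\tau^*(\mu,L)>0$ such that $a_0\in\cG$ whenever $a$ has a $(\mu,L)$-well at one time $t_0$ with $\tau_0<\tau^*(\mu,L)$. The set $\cG$ is open in $\cP$. For any $K>0$ and $t\in[0,T)$, $a_0\in\cG$ if and only if $Ka(\cdot,t)\in\cG$.
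\end{cor}

\begin{proof}
We apply Lemma~\ref{lem-step} repeatedly with $\mu_0=\mu/2$ and $\tau_{k+1}=\tau_k^{21/20}$. This is possible if $\tau_0$ is small, because $\sum_k\tau_k^{1/5}\le2\tau_0^{1/5}$. This proves the first statement.

If $a_0\in\cG$, we choose a $(\mu,L)$-well at a time $t_0>0$ with $\tau_0<\tau^*(\mu/2,2L)$. By Lemma~\ref{lem-a}, for nearby tails the extinction time and the functions $a(\cdot,t_0)$ and $\nabla\phi(\cdot,t_0)$ change little, the latter two in every $C^k$. The non-degenerate minimum persists. So these solutions have a $(\mu/2,2L)$-well at $t_0$, and $\cG$ is open. The last statement holds because the potential of $Ka(\cdot,t/K)$ is $K\phi(\cdot,t/K)$ up to a function of $t$.
\end{proof}

\begin{lem}\label{lem-core}
Let $a_0\in\cG$. There exist $\theta_*\in S$ and a positive definite quadratic form $Q$ on $\R^n$ with the following properties. Let $a_*=\Delta Q$, let $y$ be normal coordinates at $\theta_*$, and let $d=d(\theta,\theta_*)=|y|$. For $t$ close to $T$ and $d\le c\tau^{2/5}$,
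\begin{gather}
a\ge c,\qquad|a-a_*|\le C(\tau^{1/5}+\tau^{-2/5}d),\label{core-a}\\
|\phi-Q(y)|\le C\tau+C(\tau^{1/5}+\tau^{-2/5}d)\,d^2.\label{core-phi}
\end{gather}
Moreover for $t$ close to $T$,
\begin{equation}\label{core-out}
\phi\ge c\min(d^2,\tau^{4/5})-C\tau\quad\mbox{ in }S.
\end{equation}
\end{lem}

\begin{proof}
Let $t_k$, $\theta_k$, $D_k$ be the times, centres and balls obtained by iterating Lemma~\ref{lem-step}. Then $\theta_k$ converges to a point $\theta_*$ and $d(\theta_k,\theta_*)\le C\tau_k^{3/5}$. For $t_k\le t\le t_{k+1}$ the ball $D_k$ contains $\{d\le c\tau^{2/5}\}$. So by \eqref{in},
\[
a\ge c,\quad cI\le\nabla^2\phi\le CI,\quad|\nabla\phi_t|\le C\tau^{-2/5},\quad|\nabla^2\phi_t|\le C\tau^{-4/5}\quad\mbox{ for }d\le c\tau^{2/5}.
\]
Both $\phi(\theta_*,t_k)$ and $\nabla\phi(\theta_*,t_k)$ tend to zero. Integrating from $t$ to $T$ we find a positive definite form $Q$ such that
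\begin{equation}\label{jets}
|\phi|\le C\tau,\qquad|\nabla\phi|\le C\tau^{3/5},\qquad|\nabla^2\phi-\nabla^2Q|\le C\tau^{1/5}\qquad\mbox{ at }(\theta_*,t).
\end{equation}
Interior estimates for $\Delta_S\phi=a-\lambda\tau$ give $|\nabla^3\phi|\le C\tau^{-2/5}$ for $d\le c\tau^{2/5}$ with a smaller $c$. Since $\tau^{3/5}d\le\tau+\tau^{1/5}d^2$, Taylor's formula gives \eqref{core-a} and \eqref{core-phi}.

Let $t_k\le t\le t_{k+1}$. In $D_k$, \eqref{core-out} follows from \eqref{jets} and uniform convexity. Outside $D_k$ it follows from \eqref{out}, because $\phi_t\le C$ implies $\phi(\theta_k,t_k)\ge-C\tau_k$.
\end{proof}

To pass to the limit we will compare each time $t$ close to $T$ with the earlier time $t'$ defined by
\[
\tau'=\e^{21/10}.
\]
By \eqref{core-a} and \eqref{core-phi}, as $t\to T$,
\begin{equation}\label{early}
a(\e y,t')\to a_*,\qquad\e^{-2}\phi(\e y,t')\to Q(y)\qquad\mbox{locally uniformly in }y.
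\end{equation}
Let $(v,P)$ be either $(a,\phi)$ or $(u,U)$. Since $v$ is bounded and \eqref{AB} holds, for any $\delta>0$ we have
\begin{equation}\label{rule}
\begin{cases}
P(\cdot,t)\le P(\cdot,t')+C\e^{21/10}&\mbox{ everywhere},\\
v(\cdot,t)\le2\exp(-\delta\e^{-1/10})&\mbox{ wherever }P(\cdot,t)\le P(\cdot,t')-\delta\e^2.
\end{cases}
\end{equation}

We will use the following fact from potential theory (\cite{DF}; see Lemma 3 of \cite{EW} and its proof). If $n\ge3$ and $Q$ is a positive definite quadratic form on $\R^n$ with $\Delta Q=a_*$, then there is a positive definite quadratic form $q$ such that, with $E=\{q\le1\}$ and $\ell=a_*(\Gamma_n*\chi_E)(0)$, the function
\[
V=\ell-a_*\Gamma_n*\chi_E
\]
satisfies $V=Q$ in $E$ and $V<Q$ outside $E$. Every dilation of $E$ has the same property, and we normalize $E$ by $a_*|E|=\lambda|S|$. Note that $0\le V\le\ell$ and $V\to\ell$ at infinity.

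\begin{lem}\label{lem-ell}
Let $a_0\in\cG$. As $t\to T$, $a(\e y,t)\to a_*\chi_E(y)$ in $L^1_{loc}(\R^n)$, $\e^{-2}\phi(\e y,t)\to V(y)$ locally uniformly, and
\[
\max_Sa\to a_*,\qquad\e^{-2}\,\overline\phi\to\ell,\qquad\e^{-2}\max_S\phi\to\ell.
\]
In particular $\cG\cap\cB=\emptyset$.
\end{lem}

\begin{proof}
By \eqref{phi} and \eqref{jets}, $|\phi(\cdot,t)|\le C\e^2$. Hence by \eqref{core-out} at the time $t'$ and \eqref{rule}, there is a constant $K$ such that $a(\cdot,t)\le2\exp(-\e^{-1/10})$ for $d\ge K\e$. For $d\le K\e$ we have $a(\cdot,t)\le(t/t')a(\cdot,t')\le a_*+o(1)$.

Thus any sequence of times tending to $T$ has a subsequence along which $\e^{-2}\overline\phi\to\ell_1$ and $a(\e y,t)$ converges weakly to a function $\nu$. Here $0\le\nu\le a_*$, $\nu$ has compact support, and $\int\nu=\lambda|S|$. By \eqref{green}, $\e^{-2}\phi(\e y,t)$ converges locally uniformly to $V_1=\ell_1-\Gamma_n*\nu$. By \eqref{early} and \eqref{rule}, $V_1\le Q$, and $\nu=0$ a.e.\ on $\{V_1<Q\}$. The function $f=\nu-a_*\chi_E$ has integral zero, and so
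\[
-\int(\Gamma_n*f)f=\int(V_1-V)f=\int(Q-V)\nu+a_*\int_E(Q-V_1)\ge0.
\]
The Newtonian energy is positive definite, so $f=0$. Then $V_1=Q=V$ on $E$, and $\ell_1=\ell$.

The weak convergence to $a_*\chi_E$ and the bounds $0\le a\le a_*+o(1)$ imply convergence in $L^1_{loc}$ and $\max a\to a_*$. Finally $G\ge-C$ gives $\overline\phi\le\max\phi\le\overline\phi+C\tau$, and the lemma follows.
\end{proof}

\section{The extinction profile}

We will now prove Theorem~\ref{thm1}. In this section $a_0\in\cG$ and $u_0$ satisfies \eqref{data}. We rotate the coordinates so that $\theta_*=(0,\dots,0,1)$, and we keep the notation $d$, $Q$, $V$, $\ell$, $t'$ of section 3. We first show that $W$ also freezes near $\theta_*$.

\begin{lem}\label{lem-freeze}
There is a constant $h_*>0$ such that $h(\theta,t)\to h_*$ as $t\to T$, uniformly for $d\le\tau^{9/20}$. Moreover for every $K>0$, as $t\to T$,
\begin{equation}\label{W-low}
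W(r\theta,t')\ge(1-o(1))\min\{h_*\gamma(r),K\e^2\}\quad\mbox{ uniformly for }r>0,\ d\le K\e.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{core-a}, \eqref{sph} and \eqref{h} are uniformly parabolic in the cylinder $D_{c\tau^{2/5}}(\theta_*)\times[t-\tau^{4/5},t]$. Interior estimates give $|\nabla h|\le C\tau^{-2/5}$ and $|h_t|\le C\tau^{-4/5}$ for $d\le\tau^{9/20}$. Hence $|h-h_*|\le C\tau^{1/20}$ in this region for some $h_*\ge0$.

For $t_1$ close to $T$ let
\[
\psi=1-\xi\,\tau^{-9/10}-K_0\big(\tau_1^{1/10}-\tau^{1/10}\big)\quad\mbox{ in }\Omega=\{\xi\le\tau^{9/10},\ t_1\le t<T\},
\]
where $\xi$ is either the function $d^2$ on $S$ or the function $d^2+\log^2(r/r_0)$ on $\R^N$, with $r_0>0$. If $K_0\tau_1^{1/10}\le1/2$, then in $\Omega$
\[
\psi_t\le-\frac{K_0}{10}\tau^{-9/10},\qquad|\psi|+|\Delta_S\psi|+|r^2\Delta\psi|\le C\tau^{-9/10},\qquad a\ge c,
\]
and $\psi\le0$ on the lateral boundary. We can therefore fix $K_0$, independent of $t_1$ and $r_0$, with the following two properties. In the first case $\psi$ is a subsolution of \eqref{h}. In the second case $\eta\psi$ is a subsolution of \eqref{W}, for a constant $\eta>0$, as long as $\eta\tau^{-9/10}\le c_0$, where $c_0$ is a small constant. The first property gives $h_*\ge\frac12\min_Sh(\cdot,t_1)>0$.

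Now let $\delta>0$ be small. We fix $t_1$ so close to $T$ that $K_0\tau_1^{1/10}\le\delta$ and $h(\theta,t_1)\gamma(r)\ge(1-\delta)h_*\gamma(r_0)$ whenever $\xi\le\tau_1^{9/10}$. The function $W(\cdot,t_1)$ is positive and tends to $+\infty$ as $r\to0$. So by Lemma~\ref{lem-far}(ii) there exists $c_1>0$ such that
\[
W(\cdot,t_1)\ge\min\{(1-2\delta)h_*\gamma(r_0),c_1\}\quad\mbox{ on }\{\xi\le\tau_1^{9/10}\}\qquad\forall\,r_0>0.
\]
Given $t$ close to $T$, let $\eta=\min\{(1-2\delta)h_*\gamma(r_0),K\e^2\}$. Then $\eta\le c_1$ and $\eta(\tau')^{-9/10}\le K\e^{11/100}\le c_0$. Since $W>0$, comparison gives $W\ge\eta\psi$ in $\Omega$ up to the time $t'$. At that time $\psi\ge1-K^2\e^{11/100}-\delta$ for $r=r_0$ and $d\le K\e$. As $\delta$ is arbitrary, \eqref{W-low} follows.
\end{proof}

We define $R$ as in Theorem~\ref{thm1} with $R_0=(h_*/\ell)^{1/2}$. Then
\begin{equation}\label{R}
\e^{-2}h_*\gamma(Rz)\to\ell z^{-2}\quad\mbox{ as }t\to T,\mbox{ locally uniformly in }z>0.
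\end{equation}

\begin{lem}\label{lem-up}
There exists $K>0$ such that for any $\delta\in(0,1/2)$ the following hold as $t\to T$.
\begin{enumerate}[\rm(i)]
\item $U(x,t)\le(\ell+o(1))\e^2$ uniformly for $r\le1/\tau$.
\item $u(x,t)\le2\exp(-\delta\ell\e^{-1/10})$ if $r\le(1-\delta)R$, and also if $r\le1/\tau$ and $d\ge K\e$.
\item $r^2u(x,t)\le a_*+o(1)$ uniformly for $r\ge R/2$.
\end{enumerate}
\end{lem}

\begin{proof}
Recall that $U=2\tau\log r+\phi+W$. On the sphere $r=1/\tau$, Lemma~\ref{lem-far}(i) and Lemma~\ref{lem-ell} give
\[
U\le2\tau|\log\tau|+\max\phi+C\gamma(1/\tau)=(\ell+o(1))\e^2.
\]
Since $U$ is subharmonic, (i) follows.

For $r\ge\e^2$ we have $2\tau'\log r\ge-o(\e^2)$. By \eqref{core-out} we can choose $K\ge2\ell$ so that $\phi(\cdot,t')\ge2\ell\e^2$ for $d\ge K\e$, while $\phi(\cdot,t')\ge-o(\e^2)$ everywhere. If $d\le K\e$ and $r\le(1-\delta)R$, then $W(x,t')\ge(1+2\delta-o(1))\ell\e^2$ by \eqref{W-low} and \eqref{R}. Hence
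\[
U(x,t')\ge(1+2\delta-o(1))\ell\e^2
\]
at all the points in (ii) with $r\ge\e^2$. Since $\Delta U\le C$, the same bound holds for $r\le\e^2$, with an additional error $O(\e^4)$. Now (ii) follows from (i) and \eqref{rule}.

Let $0<t_1<t_2<T$. By Lemma~\ref{lem-far}, $U(x,t_2)-U(x,t_1)=\int_{t_1}^{t_2}\log(a/r^2)\,dt+o(1)$ as $r\to\infty$. So by \eqref{AB} and $u_t\le u/t$,
\[
\limsup_{r\to\infty}\ \sup_{\theta\in S,\ t_2\le t<T}r^2u(r\theta,t)\le\frac T{t_1}\max_Sa(\cdot,t_1).
\]
By Lemma~\ref{lem-ell} the right hand side tends to $a_*$ as $t_1\to T$. Since $R\to\infty$, (iii) follows.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
Existence was proved in Lemma~\ref{lem-u}. Let $x=(R\e y,Rz)$ and $\wt U(y,z)=\e^{-2}U(x,t)$. On compact subsets of $\{z>0\}$ we have $r=Rz(1+O(\e^2))$, and the normal coordinates of $\theta$ are $\e y/z+O(\e^3)$. By \eqref{early}, Lemma~\ref{lem-far}(i), Lemma~\ref{lem-freeze} and \eqref{R},
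\[
\e^{-2}U(x,t')\to\Phi(y,z):=\frac{Q(y)+\ell}{z^2}\quad\mbox{ locally uniformly in }\{z>0\}.
\]
We combine this with $W>0$, Lemma~\ref{lem-ell}, Lemma~\ref{lem-up}(i) and \eqref{rule}. Locally uniformly in $\{z>0\}$, and for each $\delta>0$, we get
\begin{gather}
V(y/z)-o(1)\le\wt U\le\min\{\Phi,\ell\}+o(1),\label{ob1}\\
\Delta_y\wt U+\e^2\wt U_{zz}=\wt u\ge0,\qquad\wt u=o(1)\ \mbox{ on }\{\wt U\le\Phi-\delta\}.\label{ob2}
\end{gather}
We claim that $\wt U$ converges pointwise in $\{z>0\}$ to
\[
\wt V(y,z)=\begin{cases}\ell&\mbox{ if }0<z\le1,\\
\ell z^{-2}+(1-z^{-2})\,V\big(y/\sqrt{z^2-1}\big)&\mbox{ if }z>1.\end{cases}
\]

Fix $z_0>0$ and let $v=\wt V(\cdot,z_0)$. Then $v$ is subharmonic, $v\le\Phi(\cdot,z_0)$, $v$ is harmonic where $v<\Phi(\cdot,z_0)$, $0\le v\le\ell$, and $v\to\ell$ at infinity. Let $\delta>0$. Take any $K$ so large that $v(y)\ge\ell-\delta$ and $V(y/z)\ge\ell-\delta$ for $|y|=K$ and $0<z\le2z_0$. Then take $\eta\in(0,z_0/2)$ such that $|\Phi(y,z)-\Phi(y,z_0)|\le\delta$ in the cylinder $\Sigma=\{|y|\le K,\ |z-z_0|\le\eta\}$. By mollification there is a smooth subharmonic function $v_\delta$ such that, for $|y|\le K$, $|v_\delta-v|\le\delta$, and $\Delta v_\delta=0$ wherever $v\le\Phi(\cdot,z_0)-\delta$. Let
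\[
\Theta_\pm=\pm(\wt U-v_\delta)+\delta\frac{|y|^2}{K^2}-(\ell+1)\frac{(z-z_0)^2}{\eta^2}.
\]
By \eqref{ob1}, $\Theta_\pm\le4\delta$ on $\partial\Sigma$ for $t$ close to $T$. Suppose $\max_\Sigma\Theta_\pm>5\delta$. Then the maximum is attained at an interior point, where $\pm(\wt U-v)>3\delta$ and
\begin{equation}\label{maxp}
0\ge(\Delta_y+\e^2\partial_z^2)\Theta_\pm=\pm(\wt u-\Delta v_\delta)+\frac{2n\delta}{K^2}-\frac{2(\ell+1)\e^2}{\eta^2}.
\end{equation}
For the upper sign, \eqref{ob1} gives $v\le\Phi(\cdot,z_0)-\delta$ at this point, so $\Delta v_\delta=0$. For the lower sign, $\wt U\le\Phi-2\delta$ at this point, so $\wt u=o(1)$ by \eqref{ob2}. In both cases \eqref{maxp} is false for $t$ close to $T$. Hence $|\wt U(y,z_0)-v(y)|\le6\delta$ for $|y|\le K$ and $t$ close to $T$, which proves the claim.

By \eqref{ob1} the convergence is locally bounded. So in the sense of distributions in $\{z>0\}$,
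\[
\wt u\to\Delta_y\wt V=a_*z^{-2}\chi_{\{q(y)<z^2-1\}}.
\]
By Lemma~\ref{lem-up}, $\wt u$ is bounded, $0\le\wt u\le a_*z^{-2}+o(1)$ for $z\ge1/2$, and $\wt u\to0$ locally uniformly in $\{z\le1/2\}$. The limit equals the upper bound on its support and the lower bound elsewhere. Hence the convergence holds in $L^1_{loc}(\R^N)$, and so in $L^p_{loc}(\R^N)$. This proves (i).

By (i), $\liminf R^2\|u(\cdot,t)\|_{L^\infty}\ge a_*$. By Lemma~\ref{lem-up}, $\limsup R^2\|u(\cdot,t)\|_{L^\infty}\le(1-\delta)^{-2}a_*$ for every small $\delta>0$. This proves (ii).

Fix $\rho>1$. In the ball $\{r\le2\rho\}$ the function $\ell-\e^{-2}U$ is at least $-o(1)$ and its Laplacian tends to zero uniformly, by Lemma~\ref{lem-up}. Its mean over $\{r=2\rho\}$ is at most $\ell-\e^{-2}\overline\phi=o(1)$. By the Poisson formula,
\[
U(x,t)=(\ell+o(1))\,\tau^{2/n}\quad\mbox{ uniformly for }r\le\rho.
\]
Since $U_{tt}\le1/t$, up to an error $O(\tau)$ the derivative $U_t(x,t)$ lies between the difference quotients of $U$ over $[t,t+\delta\tau]$ and over $[t-\delta\tau,t]$. Letting $t\to T$ and then $\delta\to0$ we get $\tau^{1-2/n}U_t\to-2\ell/n$. Since $U_t=\log u$, (iii) holds with $\kappa=2\ell/n$.
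\end{proof}

\section{Genericity}

In this section we will prove Theorem~\ref{thm2}. We use the rescaled function $b=a/\tau$ and the time $s=-\log\tau\ge s_0=-\log T$. Then
\begin{equation}\label{b}
b_s=\Delta_S\log b+b-\lambda,\qquad\overline b=\lambda.
\end{equation}
We first treat monotone tails. We will then show that every solution which leaves the constant $\lambda$ passes close to a monotone one.

\begin{lem}\label{lem-mon}
Let $\alpha=d(\theta,\theta_0)$ for some $\theta_0\in S$. If $a_0\in\cP$ is a non-constant non-increasing function of $\alpha$, then $a_0\in\cG$.
\end{lem}

\begin{proof}
We compare $a$ with its reflection on each hemisphere that contains $\theta_0$. This shows that $a$ remains a non-increasing function of $\alpha$. We use the variable $v=\int_0^\alpha\sin^{n-1}\xi\,d\xi\in[0,\overline v]$ and let
\[
M(v,s)=\int_0^vb\,dv,\qquad w=M-\lambda v,\qquad A(v)=\sin^{2n-2}\alpha .
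\]
Then $w$ is concave in $v$ and vanishes at $0$ and $\overline v$. By \eqref{b},
\begin{equation}\label{M}
M_s=A\,\frac{M_{vv}}{M_v}+M-\lambda v.
\end{equation}
This equation satisfies the comparison principle for functions with $M_v>0$. Note that $\sin^n\alpha\le n\min(v,\overline v-v)$.

\smallskip
\noindent\textbf{Step 1}: \emph{There exists $M_0>0$ such that $\liminf_{s\to\infty}M(v_0,s)\ge2M_0$ for all $v_0>0$.}

The initial value $b=\lambda+\eta\cos\alpha$ has $w=\eta\sin^n\alpha/n$. By concavity this lies below the given $w(\cdot,s_0)$ if $\eta\in(0,1)$ is small. So by comparison it suffices to prove Step 1 for this initial value. For it the right hand side of \eqref{M} equals $\eta\sin^n\alpha\,(1/n-1/b)\ge0$, because $\lambda\ge n+1$. By comparison $M$ is then non-decreasing in $s$, and by concavity $0\le M_s\le M$.

Since $\lambda=2(n-1)$, we have $A_v=\lambda\sin^{n-2}\alpha\cos\alpha$ and $A_{vv}+\lambda=\lambda(n-2)\cot^2\alpha$. We multiply \eqref{M} by $M_v=\lambda+w_v$ and integrate by parts. This gives the Pohozaev type identity
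\begin{equation}\label{poh}
\int_0^{\overline v}M_vM_s\,dv=\int_0^{\overline v}(A_{vv}+\lambda)w\,dv=\lambda(n-2)\int_0^{\overline v}w\cot^2\alpha\,dv.
\end{equation}
The right hand side is at least its initial value $c_0>0$. Since $M_v\le\lambda\overline v/v$, the left hand side is at most
\[
\frac12M(v_0,s)^2+\frac{\lambda\overline v}{v_0}\,\frac d{ds}\int_0^{\overline v}M\,dv.
\]
As $M$ is bounded, the last term tends to zero along a sequence $s\to\infty$. Since $M$ is monotone in $s$, $\lim_{s\to\infty}M(v_0,s)\ge\sqrt{2c_0}$.

\smallskip
\noindent\textbf{Step 2}: \emph{$a\ge c$ for $\alpha\le c\e$ and $t$ close to $T$.}

Let $v_0\in(0,1)$ be small and choose $s_1$ with $M(v_0,s)\ge M_0$ for $s\ge s_1$. Let
\[
\underline M=\frac{M_0v}{\sigma(s)+v},\qquad\sigma'=-\sigma(1-\sigma^{1/4}),\qquad\sigma(s_1)=v_0.
\]
Then $\sigma$ decays exponentially, so $\int\sigma^{1/4}ds<\infty$ and $c\tau\le\sigma\le C\tau$. By direct computation $\underline M$ is a subsolution of \eqref{M} wherever
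\[
M_0\,\frac{v+\sigma^{5/4}}{v+\sigma}\ge\frac{2A}v+\lambda(v+\sigma).
\]
For $v,\sigma\le v_0$ the left hand side is at least $\frac12M_0\max(v,\sigma)^{1/4}$. Since $A\le Cv^{2-2/n}$ and $n\ge3$, the right hand side is at most $C\max(v,\sigma)^{1/3}$. So the inequality holds if $v_0$ is small. By concavity $M(v,s_1)\ge M_0v/v_0\ge\underline M(v,s_1)$ on $[0,v_0]$. Hence $M\ge\underline M$ in $[0,v_0]\times[s_1,\infty)$, and in particular $M(\sigma,s)\ge M_0/2$.

On the other hand $b\le\max a_0/\tau\le C/\sigma$. So $M(c_1\sigma,s)\le M_0/4$ for a small constant $c_1$. Since $b$ is monotone, $b\ge M_0/(4\sigma)$ for $v\le c_1\sigma$. This proves Step 2.

\smallskip
\noindent\textbf{Step 3}: \emph{Wells.}
By Step 2 and interior estimates in $D_{c\e}(\theta_0)\times[t-\e^2,t]$, $|\nabla^ja|\le C\e^{-j}$ for $\alpha\le c\e/2$ and $j\le3$. Let $\rho=\tau^{2/5}=o(\e)$. Then (W1) holds, and $a=a(\theta_0,t)+o(1)$ in $D_\rho(\theta_0)$. Since
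\[
\phi_\alpha=\frac1{\sin^{n-1}\alpha}\int_0^\alpha(a-\lambda\tau)\sin^{n-1}\xi\,d\xi=\frac{\tau w}{\sin^{n-1}\alpha}\ge0,
\]
we get $\nabla^2\phi=(a(\theta_0,t)/n)I+o(1)$ in $D_\rho(\theta_0)$, and $\phi$ is non-decreasing in $\alpha$. So (W2) and (W3) hold with a fixed $\mu$ for all $t$ close to $T$, and the lemma follows.
\end{proof}

Near the constant we will use an invariant cone, as is standard in the theory of invariant manifolds. For a function $f$ with $\overline f=0$ we write $f=f_1+f_2$, where $f_1$ is the orthogonal projection onto the linear functions. Let $\|f\|_{-1}^2=\int_Sf(-\Delta_S)^{-1}f$, and for $\delta>0$ let
\[
Z[f]=\sqrt\delta\,\|f_1\|_{-1}^2-\|f_2\|_{-1}^2.
\]

\begin{lem}\label{lem-cone}
Let $\delta>0$ be small, depending on $n$. Let $b$, $\hat b$ be solutions of \eqref{b} on a time interval $J$, with values in $[\lambda-\delta,\lambda+\delta]$, and let $f=b-\hat b$. Then
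\begin{equation}\label{cone}
\frac d{ds}Z[f]\ge c_n\sqrt\delta\,\|f\|_{L^2}^2\ge c_n\sqrt\delta\,|Z[f]|.
\end{equation}
Hence $Z[f]\le0$ on $J$ if $\sup J=\infty$, and $Z[f]\ge0$ on $J$ if $\inf J=-\infty$.
\end{lem}

\begin{proof}
We have $f_s=f+\Delta_S(pf)$, where $p=\int_0^1(\xi b+(1-\xi)\hat b)^{-1}d\xi$ satisfies $|p-1/\lambda|\le\delta$. The first two non-zero eigenvalues of $-\Delta_S$ are $n$ and $2n+2$. Thus
\[
\frac12\frac d{ds}Z[f]\ge\sqrt\delta\Big(\frac1n-\frac1\lambda\Big)\|f_1\|_{L^2}^2+\Big(\frac1\lambda-\frac1{2n+2}\Big)\|f_2\|_{L^2}^2-2\delta\|f\|_{L^2}^2.
\]
Since $n<\lambda<2n+2$, \eqref{cone} follows. By \eqref{cone} a positive value of $Z[f]$ grows exponentially forward in time, and a negative value grows exponentially backward in time. As $Z[f]$ is bounded, the last statement follows.
\end{proof}

\begin{lem}\label{lem-exit}
There exist $0<\delta_0<\delta$, with $\delta$ as in Lemma~\ref{lem-cone}, such that the following holds. If $\|b(\cdot,s_1)-\lambda\|_{L^\infty}<\delta_0$ for some $s_1\ge s_0$, then either $a_0\in\cG$, or $|b-\lambda|\le\delta$ for all $s\ge s_1$ and $a_0\in\cB$.
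\end{lem}

\begin{proof}
We first choose $\delta$. Let $b$ be a solution of \eqref{b} on $(-\infty,0]$ with $|b-\lambda|\le\delta$ and $\|b(\cdot,0)-\lambda\|_{L^\infty}=\delta$. We claim that $b(\cdot,0)\in\cG$ if $\delta$ is small.

Let $f=(b(\cdot,0)-\lambda)/\delta$. The function $\log(b/\lambda)$ solves a linear parabolic equation whose coefficients are bounded in every $C^k$, uniformly in $\delta$. So the Schauder estimates give $\|f\|_{C^3}\le C_n$. By Lemma~\ref{lem-cone} with $\hat b=\lambda$, $\|f_2\|_{-1}\le C\delta^{1/4}$. By interpolation $\|f_2\|_{C^2}\le1/4$ if $\delta$ is small, and we fix such a $\delta$. Then $f_1=\xi\cdot\theta$ with $|\xi|\ge3/4$.

Next we apply Lemma~\ref{lem-cone} with $\hat b=b(O\theta,s)$, where $O$ is a rotation that fixes $\xi$. At $s=0$ the difference $b-\hat b$ has no linear part and $Z\ge0$, so it vanishes. Thus $f$ depends only on the angle $\alpha$ between $\theta$ and $\xi$. Since $\partial_\alpha f_2$ vanishes at both poles,
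\[
\partial_\alpha f\le-\tfrac34\sin\alpha+\tfrac14\min(\alpha,\pi-\alpha)<0\qquad\forall\,0<\alpha<\pi.
\]
The claim now follows from Lemma~\ref{lem-mon}.

Suppose there are solutions $b_j$ with tails outside $\cG$, and times $s_j<s_j'$, such that $b_j(\cdot,s_j)\to\lambda$ uniformly and $\|b_j-\lambda\|_{L^\infty}$ first reaches $\delta$ after $s_j$ at the time $s_j'$. By the maximum principle $\|b_j-\lambda\|_{L^\infty}$ grows at most like $e^s$. Hence $s_j'-s_j\to\infty$. A subsequence of $b_j(\cdot,s_j'+s)$ then converges smoothly to a solution as in the claim. By Corollary~\ref{cor-open} the tail of $b_j$ is in $\cG$ for some large $j$, which is a contradiction.

So there exists $\delta_0$ such that $|b-\lambda|\le\delta$ for all $s\ge s_1$ unless $a_0\in\cG$. In that case \eqref{cone} with $\hat b=\lambda$ gives $\int_{s_1}^\infty\|b-\lambda\|_{L^2}^2ds<\infty$. Since the derivatives of $b$ are bounded, $b\to\lambda$ uniformly.
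\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
The set $\cG$ is open by Corollary~\ref{cor-open}, and (iii) is Lemma~\ref{lem-mon}.

The first statement of (i) is Lemma~\ref{lem-exit}. Suppose two tails as in (i) belong to $\cB$ and differ by $\xi\cdot\theta$. They have the same $T$, and by Lemma~\ref{lem-exit} both solutions of \eqref{b} stay within $\delta$ of $\lambda$. By Lemma~\ref{lem-cone}, $Z[\xi\cdot\theta]\le0$. Hence $\xi=0$.

We now prove (ii). Let $a_0\in\cB$ and choose $s_1>s_0$ with $|b-\lambda|\le\delta_0/2$ for $s\ge s_1$. By Lemma~\ref{lem-a} and Lemma~\ref{lem-exit} all tails near $a_0$ belong to $\cB\cup\cG$. So this set is open. Consider the linearized equation $f_s=f+\Delta_S(f/b)$ with smooth initial values $f_0$ of mean zero at $s=s_0$. We claim that the functions $f(\cdot,s_1)$ are dense among the functions of mean zero in $L^2(S)$.

Indeed, let $\zeta_1$ be orthogonal to all of them, and let $\zeta$ solve $\zeta_s+\zeta+b^{-1}\Delta_S\zeta=0$ on $[s_0,s_1)$ with $\zeta(\cdot,s_1)=\zeta_1$. Since $\int_Sf\zeta$ is independent of $s$, $\zeta(\cdot,s_0)$ is a constant $K$. The function $\zeta-Ke^{s_0-s}$ solves a linear parabolic equation with smooth coefficients in reversed time, and it vanishes at the final time. By backward uniqueness \cite{LM} it is zero. So $\zeta_1$ is constant, which proves the claim.

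We can therefore choose $f_0$ with $Z[f(\cdot,s_1)]>0$. Let $b^\eta$ correspond to the tail $a_0+\eta Tf_0$. Then $b^\eta-b=\eta f+o(\eta)$ at $s=s_1$, so $Z[b^\eta-b]>0$ there for all small $\eta\ne0$. By Lemma~\ref{lem-cone}, $b^\eta$ cannot stay within $\delta$ of $\lambda$ for all $s\ge s_1$. By Lemma~\ref{lem-exit}, $a_0+\eta Tf_0\in\cG$. Thus $\cB$ lies in the boundary of the open set $\cG$, and (ii) follows.

Finally let $a_0\in\cP$ and $\eta>0$. Let $\zeta\in C_0^\infty(\R^n)$ be radial and non-increasing with $\zeta(0)=1$. Then $P=-\Gamma_n*\zeta$ is negative and has a unique minimum, which is non-degenerate. In normal coordinates $y$ at a point of $S$ let
\[
\hat a_0=\zeta(y/\varrho)+\eta^{-1}\varrho^na_0,
\]
with extinction time $\hat T$ and potential $\hat\phi$. As $\varrho\to0$, $\hat T$ is comparable to $\varrho^n$. By \eqref{green} and elliptic estimates, the function $\varrho^{-2}\hat\phi(\varrho y,0)$, after subtraction of its mean over $S$, converges to $P(y)$ in $C^2_{loc}(\R^n)$. It is also at least $-C|y|^{2-n}-o(1)$ on the whole sphere. Hence $\hat\phi(\cdot,0)$ is uniformly convex on a ball of radius $c\varrho$ about its minimum point, and exceeds its minimum by $c\varrho^2$ outside that ball.

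Since $\hat T^{2/5}=o(\varrho)$ and $|\nabla^j\hat a_0|\le C\varrho^{-j}$, there is a $(\mu,L)$-well at the time $0$, with $\mu$ and $L$ independent of $\varrho$. By Corollary~\ref{cor-open}, for small $\varrho$ the tail
\[
\eta\varrho^{-n}\hat a_0=a_0+\eta\varrho^{-n}\zeta(y/\varrho)
\]
belongs to $\cG$. Its distance from $a_0$ in $L^1(S)$ is at most $C\eta$. This proves (iv), and the theorem follows.
\end{proof}

\end{document}
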